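\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}

\newcommand{\mC}{\mathbb C}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\mQ}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\al}{\alpha}
\newcommand{\ha}{\hat\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\vth}{\vartheta}
\newcommand{\ee}{\mathbf e}
\newcommand{\hW}{\widehat W}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{predl}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theor}{Theorem}[section]
\newtheorem{corol}{Corollary}[section]
\newenvironment{proof}{\par\noindent{\bf Proof.}}{\hfill$\scriptstyle\blacksquare$\par\medskip}

\begin{document}

\begin{center}
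{\Large\bf Higher-order elliptic ${\rm BC}_n$ Ruijsenaars-van Diejen models:}

\vspace{3mm}
{\Large\bf torsion twist, duality and isospectrality}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct a quantum integrable $n$-body system from the nine coupling constants of the elliptic ${\rm BC}_n$ Ruijsenaars-van Diejen model and a point of arbitrary finite order $r$ on the elliptic curve. Such systems were predicted by E. Rains. The Hamiltonians are explicit difference operators with shifts by up to $r$ steps in each variable. For generic parameters they freely generate the algebra of all operators obeying the natural residue and vanishing conditions, while for a point of infinite order this algebra consists of constants. Then we compare the new systems with the usual one. To all orders in the elliptic nome, their joint Floquet eigenvalues equal those of the van Diejen model whose modulus, step and couplings are multiplied by $r$. For a real step this gives an exact equality of traces. The proof rests on a duality identity which holds when the step is also a torsion point.
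\end{abstract}

{\small\tableofcontents}

\section{Introduction}\label{sec1}

Our starting point is the elliptic ${\rm BC}_n$ Ruijsenaars-van Diejen model \cite{vD}. Its first quantum Hamiltonian is
\begin{equation}\label{i1}
H^{\rm vD}=\sum_{j=1}^n\Big(A_j(x)T_j+A_j(-x)T_j^{-1}\Big)+V(x)\,,
\end{equation}
$$
A_j(x)=\frac{\prod_{i=1}^4\vth(x_j-u_i)\,\vth(x_j+\frac{\hbar}{2}-\bar u_i)}{\vth(2x_j)\,\vth(2x_j+\hbar)}
\prod_{k\neq j}\frac{\vth(x_j-x_k-g)\,\vth(x_j+x_k-g)}{\vth(x_j-x_k)\,\vth(x_j+x_k)}\,.
$$
Here $T_j$ shifts $x_j$ by the step $\hbar$, $\vth$ is the odd theta function (\ref{a1}) of the lattice $\Lambda=\mZ+\tau\mZ$, and $V$ is a certain elliptic function. There are nine couplings $g,u_i,\bar u_i$.

Y. Komori and K. Hikami \cite{KH} obtained $n$ commuting Hamiltonians of this model from products of elliptic $R$-matrices, and O. Chalykh \cite{Ch} derived Lax pairs from the same products. For $n=1$ the classical Lax matrix is a product of two factors with four couplings each. A. Mostovskii and A. Zotov \cite{MZ} identified each factor with the Lax matrix of a Zhukovsky-Volterra gyrostat; see \cite{MZ2} for the quantum one-body case.

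A geometric explanation of the model was given by E. Rains \cite{Ra}. He realized noncommutative deformations of symmetric powers of rational surfaces by difference operators, subject to residue conditions of the type introduced in \cite{GKV} and to vanishing conditions. The van Diejen Hamiltonians generate the algebra attached to an elliptic surface with a section. There are also rational elliptic surfaces without a section, the Halphen surfaces. Rains conjectured that the corresponding algebra is flat in the parameters. He also predicted that it gives a new integrable system, depending on the van Diejen parameters and on a nontrivial torsion point of the curve; see the open problems in \cite[Section 1]{Ra}. We know of no construction of such a system for $n>1$ and generic $g$.

{\bf Purpose of the paper.} We construct these systems and express their eigenvalues through those of (\ref{i1}). The $R$-matrices of \cite{KH} depend on spectral parameters $\xi\in\mC^n$, on which translations of the affine Weyl group act trivially. We let them act with a second step $\kappa$, called the {\it twist}. A point of order $r$ has the form $\kappa=l/r$ in a suitable basis of periods. For such $\kappa$ we obtain $n$ commuting independent operators $H_1,\dots,H_n$ (Theorem \ref{th1}). Up to a constant factor, the first one is
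\begin{equation}\label{i2}
H_1=\sum_{j=1}^n\Big(\big(A_j(x)T_j\big)^r+\big(A_j(-x)T_j^{-1}\big)^r\Big)+\hbox{terms with lower shifts}\,.
\end{equation}
For $r>1$ it is not a polynomial in the van Diejen Hamiltonians. In the classical one-body case the construction replaces the two factors studied in \cite{MZ} by $2r$ factors with shifted spectral parameters. Theorem \ref{th2} shows that the $H_k$ generate all operators obeying the residue and vanishing conditions, and that a twist of infinite order leaves only the constants.

Our main result is Theorem \ref{th4}. Let $E_k(\lambda)$ be the eigenvalue of $H_k$ on the joint Floquet solution with exponent $\lambda$, regarded as a power series in $p=e^{\pi\imath\tau}$. Then
\begin{equation}\label{i3}
\boxed{E_k(\lambda\,|\,\tau,\hbar,\kappa,g,u,\bar u)=E_k(\lambda\,|\,r\tau,r\hbar,r\kappa,rg,ru,r\bar u)}
\end{equation}
for $k=1,\dots,n$. The twist $r\kappa$ is an integer, so the right-hand side is an eigenvalue of the usual van Diejen model on the isogenous curve. Thus operators of different orders are isospectral. For real $\hbar$ we deduce an equality of convergent integrals (Corollary \ref{cor1}). One may view (\ref{i3}) as a quantum many-body version of the passage from a Halphen surface to its Jacobian fibration. It also resembles the theorems of \cite{EV,KS} on the spectrum of the $p$-curvature and of its analogue at roots of unity. Those concern matrix connections with rational coefficients, and our proof is different.

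To prove (\ref{i3}) we take $\hbar=1/N$ and show that both models have the same classical dual model. This forces the same polynomials in their Hamiltonians to contain only shifts by multiples of $N$ steps (Theorem \ref{th3}). Then we let $N$ grow. The idea of substituting Dunkl or Cherednik operators into dual classical Hamiltonians comes from \cite{EFMV,Ch}. The appearance of an isogenous curve at a torsion step was found in \cite[Section 6]{Ra}.

We work with the residue conditions directly, in analytic form, and assume that the couplings are generic. The flatness conjecture at special parameters, where the algebra has to be defined by the sheaf-theoretic methods of \cite{Ra}, is not treated here.

\section{Twisted $R$-matrices}\label{sec2}

\subsection{Notations}

Put $\ee(x)=\exp(2\pi\imath x)$. For $\om=y_1+y_2\tau$ with rational $y_1,y_2$ we write $\partial_\tau\om=y_2$.

\paragraph{Roots.} Let $\Phi=\{\pm e_i\pm e_j,\pm e_i\}$ be the root system ${\rm B}_n$ and $W$ its Weyl group. Put $d_\al=1$ for long roots and $d_\al=2$ for short roots; the index is dropped when the root is clear. The affine roots are $\ha=\al+k\delta$ with $\al\in\Phi$, $k\in d_\al^{-1}\mZ$. The simple ones, $\ha_i=\al_i+k_i\delta$, are
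$$
\ha_0=-e_1+\tfrac12\delta\,,\qquad \ha_i=e_i-e_{i+1}\quad(0<i<n)\,,\qquad \ha_n=e_n\,.
$$
The vectors $\al_1,\dots,\al_n$ form a basis of $\mZ^n$. We write $\ga\leq\be$ if $\be-\ga$ has non-negative coordinates in this basis. Dominant vectors are the non-negative integer combinations of $\varpi_k=e_1+\dots+e_k$.

The simple reflections $s_0,\dots,s_n$ generate $\hW=W\ltimes\mZ^n$. The linear part of $w\in\hW$ is denoted by $\dot w$, and translations act by $t_\ga\ha=\ha+\ip{\al}{\ga}\delta$. Any number $h$, called the step, defines an action on $\mC^n$:
\begin{equation}\label{n1}
\ha(x)=\ip{\al}{x}+kh\,,\qquad s_{\ha}x=x-d_\al\,\ha(x)\,\al\,,\qquad t_\ga x=x-h\ga\,,\qquad s_{\ha}=t_{dk\al}s_\al\,.
\end{equation}
The coordinates $x$ always carry the step $\hbar$, and the spectral parameters $\xi$ carry the step $\kappa$.

Let $I(w)$ be the set of positive affine roots made negative by $w^{-1}$. For any word $w=s_{i_1}s_{i_2}\cdots$ the sequence $\ha_{i_1},s_{i_1}\ha_{i_2},\dots$ contains $I(w)$, and it lists exactly $I(w)$ if the word is reduced. The set $I(t_\ga)$ consists of the roots $\al+k\delta$ with $0\leq k<\ip{\al}{\ga}$ for $\al>0$ and $0<k\leq\ip{\al}{\ga}$ for $\al<0$. See \cite[Chapter 2]{Mac} for these and other standard facts on $\hW$.

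\paragraph{Kernels.} Introduce the dual couplings
\begin{equation}\label{n2}
\begin{pmatrix}\eta_1\\ \eta_2\\ \eta_3\\ \eta_4\end{pmatrix}
=-\frac12\begin{pmatrix}1&1&1&1\\1&1&-1&-1\\1&-1&1&-1\\1&-1&-1&1\end{pmatrix}
\begin{pmatrix}u_1\\ u_2\\ u_3\\ u_4\end{pmatrix},
\end{equation}
and similarly $\bar\eta_j$. This transformation is an involution. Let $v(z,y)$ be the function (\ref{a3}) with the couplings $u_j$, and $\bar v$ the same function with the couplings $\bar u_j$. To each node $i$ we attach a kernel $b_i(z,y)$ and one of its zeros $(\eta^{(i)},u^{(i)})$:
\begin{equation}\label{n3}
\begin{array}{c|ccc}
 & i=0 & 0<i<n & i=n\\ \hline
b_i(z,y) & \bar v(z,y) & \vth(g)\vth(z+y)/\big(\vth(z)\vth(y)\big) & v(z,y)\\
(\eta^{(i)},u^{(i)}) & (\bar\eta_1,\bar u_1) & (-g,g) & (\eta_1,u_1)
\end{array}
\end{equation}
Put $a_i(y)=b_i(\eta^{(i)},y)$ and $a_i^\vee(z)=b_i(z,u^{(i)})$. By Lemma \ref{lemA}, for $0<i<n$ and for $i=n$ we have
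\begin{equation}\label{n4}
a_i=-\frac{\vth(y-g)}{\vth(y)}\,,\quad a_i^\vee=\frac{\vth(z+g)}{\vth(z)}\,,\qquad
a_n=\frac{\prod_j\vth(y-u_j)}{\vth(2y)}\,,\quad a_n^\vee=\frac{\prod_j\vth(z-\eta_j)}{\vth(2z)}\,.
\end{equation}
The functions $a_0,a_0^\vee$ are the barred versions of $a_n,a_n^\vee$. For $\ha\in\hW\ha_i$ put $a_{\ha}(x)=a_i(\ha(x))$ and $a_{\ha}^\vee(\xi)=a_i^\vee(\ha(\xi))$. For $\ga\in\mZ^n$ put
\begin{equation}\label{n5}
A_\ga(x)=\prod_{\al\in\Phi}\ \prod_{0\leq k<\ip{\al}{\ga}}a_{\al+k\delta}(x)\,,\qquad
A_\ga^\vee(\xi)=\prod_{\al\in\Phi}\ \prod_{0\leq k<\ip{\al}{\ga}}a^\vee_{\al+k\delta}(\xi)\,,
\end{equation}
where $k\in d_\al^{-1}\mZ$. We also need two vectors and two constants:
\begin{equation}\label{n6}
\rho_j=\eta_1-(n-j)g\,,\quad c=2\rho_1+2\bar\eta_1+\kappa\,,\qquad
\rho_j^\vee=u_1+(n-j)g\,,\quad c^\vee=2\rho_1^\vee+2\bar u_1-\hbar\,.
\end{equation}
They are chosen so that for $i=0,\dots,n$
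\begin{equation}\label{n7}
\ip{\al_i}{\rho}+k_ic=\eta^{(i)}+k_i\kappa\,,\qquad
\ip{\al_i}{\rho^\vee}+k_ic^\vee=u^{(i)}-k_i\hbar\,.
\end{equation}
Throughout, the couplings are {\it generic}, which means that they are linearly independent over $\mQ$ modulo $\mQ+\mQ\tau+\mQ\hbar$.

\subsection{$R$-matrices}

We work in the crossed product of the field of meromorphic functions of $x$ with the abstract group $\hW$, so that $wf(x)=f(w^{-1}x)w$. In this algebra $t_\ga$ is denoted by $T^\ga$. The variables $\xi$ are parameters. Define
\begin{equation}\label{r1}
R_i(\xi)=\frac{b_i\big(\ha_i(\xi),\ha_i(x)\big)-a_i\big(\ha_i(x)\big)\,s_i}{a_i^\vee\big(\ha_i(\xi)\big)}\,,\qquad i=0,\dots,n\,.
\end{equation}

\begin{predl}\label{pr1}
For any $\kappa$ there is a unique family $R_w(\xi)$, $w\in\hW$, such that $R_{s_i}=R_i$ and
\begin{equation}\label{r2}
R_{ww'}(\xi)=R_w(\xi)R_{w'}(w^{-1}\xi)\,.
\end{equation}
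These elements are invertible and $\mZ^n$-periodic in $\xi$.
\end{predl}
\begin{proof}
We must check the Coxeter relations. The equality $R_i(\xi)R_i(s_i\xi)=1$ follows from (\ref{a5}) and (\ref{a7}). The braid relations read
$$
R_i(\xi)R_j(s_i\xi)R_i(s_js_i\xi)\cdots=R_j(\xi)R_i(s_j\xi)R_j(s_is_j\xi)\cdots\,,
$$
where the number of factors is the order of $s_is_j$, if it is finite. The two sides have the same denominator. For $\kappa=0$ the equalities of the numerators are the Yang-Baxter and reflection equations of \cite{KH}; see also \cite[Section 6]{Ch}. For general $\kappa$ note that $\al_i,\al_j$ are linearly independent whenever $s_is_j$ has finite order. Hence a shift of $\xi$ removes $\kappa$ from both $\ha_i(\xi)$ and $\ha_j(\xi)$, and we are back in the case $\kappa=0$. Periodicity follows from (\ref{a5}).
\end{proof}

\section{Commuting Hamiltonians}\label{sec3}

\subsection{Construction}

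Let $\kappa=l/r$ with $r\geq1$ and $\gcd(l,r)=1$. Then $t_{r\ga}$ shifts $\xi$ by an integer vector. By Proposition \ref{pr1} the elements
\begin{equation}\label{h1}
Y^\ga(\xi)=R_{t_{r\ga}}(\xi)\qquad\hbox{satisfy}\qquad Y^\ga(\xi)Y^{\ga'}(\xi)=Y^{\ga+\ga'}(\xi)\,.
\end{equation}
Let $\cP$ be the algebra of difference operators $f=\sum f_\ga(x)T^\ga$. The crossed product acts on it: $\cP$ acts by left multiplication and $W$ by conjugation. We denote this action by a dot. If $f$ is $W$-invariant, then $Y\cdot f=(Y\cdot1)f$ for every $Y$.

Put $\xi_0=-\rho$. By genericity, $\ha(\xi_0)$ is never a pole of the corresponding function $a_i^\vee$, and it is not a zero of it if $\al>0$. So for dominant $\be$ we may define
\begin{equation}\label{h2}
\boxed{H_\be=Y^\be(\xi_0)\cdot1=\sum_\ga h_{\be,\ga}(x)T^\ga}\,,\qquad H_k=H_{\varpi_k}\,.
\end{equation}

\begin{theor}\label{th1}
The operators $H_\be$ are $W$-invariant and $H_\be H_{\be'}=H_{\be+\be'}$. Only $\ga\leq r\be$ occur in (\ref{h2}), and
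\begin{equation}\label{h3}
h_{\be,r\be}(x)=(-1)^{|I(t_{r\be})|}\,A_{r\be}(x)/A^\vee_{r\be}(\xi_0)\,.
\end{equation}
In particular, $H_1,\dots,H_n$ commute and are algebraically independent. At $\hbar=0$ their symbols $\sum h_{\varpi_k,\ga}(x)\mu^\ga$ are independent functions in involution for the brackets $\{\mu_i,x_j\}=\delta_{ij}\mu_i$.
\end{theor}
\begin{proof}
The first step follows \cite{KH}. Let $i\geq1$. Then $\ha_i(\xi_0)=-\eta^{(i)}$, and (\ref{a5}) gives
$$
R_i(\xi_0)=-(1+s_i)\,a_i(-\ha_i(x))/a_i^\vee(-\eta^{(i)})\,.
$$
The image of this element in $\cP$ is the space $\cP^{s_i}$ of all $s_i$-invariants. If $\ip{\al_i}{\be}>0$, then $t_{r\be}$ has a reduced word beginning with $s_i$, so the image of $Y^\be(\xi_0)$ lies in $\cP^{s_i}$. If $\ip{\al_i}{\be}=0$, then $s_i$ commutes with $t_{r\be}$, and $Y^\be(\xi)R_i(\xi)=R_i(\xi)Y^\be(s_i\xi)$. The last factor is regular at $\xi_0$ because $s_i$ preserves $I(t_{r\be})$. In both cases $Y^\be(\xi_0)$ preserves $\cP^{s_i}$. Therefore $H_\be$ is $W$-invariant, and
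$$
H_\be H_{\be'}=Y^\be(\xi_0)\cdot H_{\be'}=Y^{\be+\be'}(\xi_0)\cdot1=H_{\be+\be'}\,.
$$

Expand $Y^\be$ along a reduced word. The group elements which appear are below $t_{r\be}$ in the Bruhat order, so they lie in cosets $t_\ga W$ with $\ga\leq r\be$. Since $t_{r\be}$ is the shortest element of its coset, only the term with all reflections contributes to $\ga=r\be$. This gives (\ref{h3}).

The leading terms show that the $H_\be$ are linearly independent over the functions of $x$, which proves both independence statements. Nothing above restricts $\hbar$, and the term of first order in $\hbar$ in $[H_j,H_k]=0$ gives the involutivity.
\end{proof}

For $\kappa=0$ formula (\ref{h2}) is the construction of the van Diejen Hamiltonians in \cite{KH,Ch}, up to constant factors. Any integer twist gives the van Diejen model as well. Indeed, for $\kappa\in\mZ$ the substitution $\bar u_1\to\bar u_1+\kappa$ turns $\bar v(z,y)$ into $\pm\bar v(z+\kappa/2,y)$, and so it absorbs the twist in $R_0$.

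\subsection{One-body case}

Let $n=1$ and $\hbar=0$. Represent a symbol $f(x,\mu)$ by ${\rm diag}\big(f(x,\mu),f(-x,\mu^{-1})\big)$ and $s_1$ by the permutation matrix. Since $t_{r}=(s_1s_0)^r$, we get
\begin{equation}\label{h4}
A_r^\vee(\xi)\,Y^1(\xi)=L(\xi)\,\bar L(\xi+\tfrac12\kappa)\,L(\xi+\kappa)\cdots\bar L\big(\xi+(r-\tfrac12)\kappa\big)\,,
\end{equation}
$$
L(z)=\begin{pmatrix}v(\eta_1,x)&-v(z,x)\\-v(z,-x)&v(\eta_1,-x)\end{pmatrix},\qquad
\bar L(z)=\begin{pmatrix}\bar v(\bar\eta_1,x)\mu&-\bar v(z,x)\\-\bar v(z,-x)&\bar v(\bar\eta_1,-x)\mu^{-1}\end{pmatrix}.
$$
For $\kappa=0$ this is the Lax matrix of \cite{Ch,MZ}. The matrix $Y^1(\xi_0)$ has rank one, and its trace is $H_1$.

\subsection{Residue and vanishing conditions}\label{sec33}

We now characterize the Hamiltonians without $R$-matrices. In this subsection $\kappa$ is arbitrary, and either $\hbar\notin\mQ+\mQ\tau$ (the {\it quantum case}) or $\hbar\in\mZ$ (the {\it classical case}). We identify $f\in\cP$ with its symbol $\sum f_\ga(x)\mu^\ga$. Then
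\begin{equation}\label{c1}
s_{\ha}\cdot\big(f_\ga(x)\mu^\ga\big)=f_\ga(s_{\ha}x)\,\mu^{\ga+L\al}\,,\qquad L=d\,(k-\ip{\al}{\ga})\,.
\end{equation}
For $\chi\in\mC^n$ let $\cP_\chi$ consist of those $f$ whose coefficients are $\mZ^n$-periodic and satisfy
\begin{equation}\label{c2}
f_\ga(x+\tau m)=\ee(-\ip{m}{\chi+c\ga})f_\ga(x)\,,\qquad m\in\mZ^n\,.
\end{equation}

A {\it wall} is a hyperplane $D=\{\zeta=0\}$, where $\zeta=\ha(x)-\om$ and $\om\in d^{-1}\Lambda$. Let $s_D$ be the reflection in $D$, and let $\cO_D$ be the ring of meromorphic functions with no pole along $D$. Put
\begin{equation}\label{c3}
\epsilon=\ee(c\,\partial_\tau\om)\,,\qquad
\iota\big(f_\ga(x)\mu^\ga\big)=f_\ga(s_Dx)\,(\mu^\al/\epsilon)^L\mu^\ga\,,
\end{equation}
with $L$ as in (\ref{c1}). The map $\iota$ is an involution. Define
\begin{equation}\label{c4}
\cB_D=\left\{\begin{array}{ll}
\{f:\ \zeta f\hbox{ and }(1-\iota)f\hbox{ lie in }\cO_D[\mu^{\pm1}]\}&\hbox{in the quantum case},\\[1mm]
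\cO_D\big[\mu^{\pm1},\,(\mu^\al-\epsilon)/\zeta\big]&\hbox{in the classical case}.
\end{array}\right.
\end{equation}
The first line says that the poles are simple and the residues cancel in pairs, as in \cite{GKV,Ra}. The second line is an affine blow-up of the kind used in \cite{BFM}. The group $\hW$ permutes the walls and the spaces $\cB_D$.

In both cases $\cB_D$ is an $\cO_D$-module stable under $\zeta^{-1}(1-\iota)$, and hence under $\iota$. In the quantum case this holds because $\zeta^{-1}(1-\iota)f$ is $\iota$-invariant and $F(x)-F(s_Dx)\in\zeta\cO_D$ for $F\in\cO_D$. In the classical case $\mu^\al/\epsilon\equiv1$ modulo $\zeta\cB_D$. The map $\iota$ is $(\mu^\al/\epsilon)^{dk}$ times a ring automorphism, which multiplies the generator $(\mu^\al-\epsilon)/\zeta$ by $\epsilon\mu^{-\al}$. So $\iota$ is the identity modulo $\zeta\cB_D$.

Call $f$ {\it regular} if its coefficients have poles only on walls and $f\in\cB_D$ for every wall $D$.

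\begin{lemma}\label{lem1}
Suppose that $z=\ha_i(\xi)$ is neither a zero nor a pole of $a_i^\vee$. Then $R_i(\xi)$ maps regular elements of $\cP_{s_i\xi+\rho}$ to regular elements of $\cP_{\xi+\rho}$.
\end{lemma}
\begin{proof}
Put $\chi=s_i\xi+\rho$, $\eta=\eta^{(i)}$, $b=b_i(z,\ha_i(x))$ and $a=a_i(\ha_i(x))$. By (\ref{n7}),
\begin{equation}\label{c5}
\ip{\al_i}{\chi}+k_ic=\eta-z\,.
\end{equation}
Hence $s_i$ maps $\cP_\chi$ to $\cP_{\chi-d(\eta-z)\al_i}$. By (\ref{a5}), multiplication by $b$ adds $dz\al_i$ to the index, and multiplication by $a$ adds $d\eta\al_i$. Both terms of $R_i$ therefore produce the index $\chi+dz\al_i=\xi+\rho$.

Regularity has to be checked only on the walls $\ha_i(x)=\om$, where $a$ and $b$ have poles. Put $J=d\,\partial_\tau\om$. We have $s_Dx=s_ix+d\om\al_i$ and $\epsilon^L=\ee\big(Jc(k_i-\ip{\al_i}{\ga})\big)$. Then (\ref{c1})--(\ref{c3}) and (\ref{c5}) give $s_i\cdot f=\ee(J(\eta-z))\,\iota f$ for $f\in\cP_\chi$. Thus
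$$
(b-as_i)\cdot f=b\,(1-\iota)f+\big(b-\ee(J(\eta-z))\,a\big)\,\iota f\,.
$$
The pole of $b$ is simple, and the coefficient of $\iota f$ has no pole by (\ref{a6}). Both terms lie in $\cB_D$.
\end{proof}

Let $\cA_\kappa$ be the space of $W$-invariant regular $f\in\cP_0$ which satisfy the {\it vanishing conditions}: each ratio $f_\ga/A_\ga$ has poles only on walls.

\begin{theor}\label{th2}
If $\kappa=l/r$, then $\cA_\kappa=\mC[H_1,\dots,H_n]$. If $\kappa$ has infinite order in $\mC/\Lambda$, then $\cA_\kappa=\mC$.
\end{theor}
\begin{proof}
Let $\kappa=l/r$. The element $1$ is regular, and it lies in $\cP_0=\cP_{t_{r\be}^{-1}\xi_0+\rho}$. By Lemma \ref{lem1}, $H_\be$ is a regular element of $\cP_{\xi_0+\rho}=\cP_0$. Let $\ga$ be dominant. A term in the expansion of $Y^\be$ contributes to $h_{\be,\ga}$ when its reflections form a word for some $w\in t_\ga W$. Such a term contains the factor $a_{\ha}(x)$ for every $\ha\in I(w)\supset I(t_\ga)$, and its remaining factors have poles only on walls. This proves the vanishing conditions for dominant $\ga$, and the others follow by $W$-invariance. So $H_\be\in\cA_\kappa$.

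Now let $\kappa$ be arbitrary and $0\neq f\in\cA_\kappa$. Take a maximal $\ga$ with $f_\ga\neq0$; it is dominant. By maximality and $W$-invariance, for $\al>0$ the coefficient $f_{\ga+L\al}$ can be nonzero only if
\begin{equation}\label{c6}
-d\ip{\al}{\ga}\leq L\leq0\,.
\end{equation}
We claim that $f_\ga/A_\ga$ is entire. Consider a wall with $\al>0$. In the quantum case a pole of $f_\ga$ on it forces $L\neq0$ and $f_{\ga+L\al}\neq0$, with $L$ from (\ref{c1}). By (\ref{c6}) this means $0\leq k<\ip{\al}{\ga}$, and then $A_\ga$ has a pole there too. In the classical case suppose that $\sum_Lf_{\ga+L\al}\mu^{L\al}$ has a pole of order $M$. Its leading polar coefficient is divisible by $(\mu^\al-\epsilon)^M$. So (\ref{c6}) gives $M\leq d\ip{\al}{\ga}$, which is the order of the pole of $A_\ga$. The claim follows.

By (\ref{a5}), $A_\ga(x+\tau m)=\ee(-(c-\kappa)\ip{m}{\ga})A_\ga(x)$. So the entire function $f_\ga/A_\ga$ has the multipliers $\ee(-\kappa\ip{m}{\ga})$, and (\ref{a2}) gives $\kappa\ga\in\Lambda^n$. If $\kappa$ has infinite order, then $\ga=0$ and $f$ is constant. If $\kappa=l/r$, then $\ga=r\be$ and $f_\ga/A_\ga$ is constant. We subtract a multiple of $H_\be$ and repeat. The process stops, since only finitely many dominant vectors lie below a given one.
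\end{proof}

In the quantum case the coefficient of $T_1^r$ in $H_1$ has a pole at $x_1+(r-\frac12)\hbar=0$. Hence the coefficient of $T_1^{r-1}$ is nonzero. For $r>1$ its multiplier (\ref{c2}) differs from the one prescribed for $\kappa=0$. So $H_1$ is not a polynomial in the van Diejen Hamiltonians.

\section{Duality at a rational step}\label{sec4}

From now on $\kappa=l/r$. A prime marks the objects of the {\it isogenous model}, whose parameters are
\begin{equation}\label{d1}
(\tau',\hbar',\kappa',g',u',\bar u')=(r\tau,\,r\hbar,\,l,\,rg,\,ru,\,r\bar u)\,.
\end{equation}
Its twist is an integer, so it is a van Diejen model. We have $\xi_0'=r\xi_0$, and the multiplication formulae (\ref{a8}) give
\begin{equation}\label{d2}
A^\vee_{r\ga}(\xi)=A'^{\,\vee}_\ga(r\xi)\,.
\end{equation}

\subsection{Dependence on the spectral parameters}

\begin{lemma}\label{lem2}
For $m\in\mZ^n$,
\begin{equation}\label{d3}
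Y^\ga(\xi+\tau m)=\ee(rc^\vee\ip{m}{\ga})\;\ee(-\ip{m}{x})\,Y^\ga(\xi)\,\ee(\ip{m}{x})\,.
\end{equation}
Let $D$ be a hyperplane $\ha(\xi)=\om$ with $\om\in d^{-1}\Lambda$. Then no $Y^\ga$ has a pole along $D$, and
\begin{equation}\label{d4}
Y^\al\big|_D=\ee(rc^\vee\partial_\tau\om)\,.
\end{equation}
\end{lemma}
\begin{proof}
Let $\rho^\vee$ carry the step $c^\vee$. We claim that
\begin{equation}\label{d5}
R_w(\xi+\tau m)=\ee(\ip{m}{\rho^\vee-w\rho^\vee-x})\,R_w(\xi)\,\ee(\ip{\dot w^{-1}m}{x})\,.
\end{equation}
This formula is compatible with (\ref{r2}), so it suffices to take $w=s_i$. Put $M=d\ip{\al_i}{m}$. On the left, by (\ref{a5}), the two terms of (\ref{r1}) acquire the factors $\ee\big(M(u^{(i)}-\ha_i(x))\big)$ and $\ee(Mu^{(i)})$. On the right the factors are $\ee\big(M(\ha_i(\rho^\vee)-\ip{\al_i}{x})\big)$ and $\ee\big(M(\ha_i(\rho^\vee)+k_i\hbar)\big)$. They agree by (\ref{n7}). Taking $w=t_{r\ga}$ gives (\ref{d3}).

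The poles of $b_i$ in its first argument cancel in (\ref{r1}). So the poles of $R_w$ in $\xi$ lie at zeros of the functions $a^\vee_{\ha}$, and by genericity $D$ is not among them. The same applies to $R_w^{-1}$. Put $J=d\,\partial_\tau\om$ and write $\ha=w\ha_i$. By (\ref{a6}) and (\ref{n7}), on $D$ we have
$$
R_i(w^{-1}\xi)=\ee\big(J(u^{(i)}-\ha_i(x))\big)=\ee\big(J(\ha(w\rho^\vee)-\ip{\al_i}{x})\big)\,.
$$
Also $s_{\ha}\xi\equiv\xi-J\tau\al$ modulo $\mZ^n$ on $D$. Substitute this into $R_{s_{\ha}}(\xi)R_w(s_{\ha}\xi)=R_w(\xi)R_i(w^{-1}\xi)$, use (\ref{d5}) with $m=-J\al$, and cancel $R_w(\xi)\ee(-J\ip{\al_i}{x})$ on the right. The result is
\begin{equation}\label{d6}
R_{s_{\ha}}\big|_D=\ee\big(J(\ha(\rho^\vee)-\ip{\al}{x})\big)\,.
\end{equation}
The root $\ha^+=\ha+(r/d)\delta$ takes the value $\om+l/d$ on $D$, so (\ref{d6}) holds for it with the same $J$. Since $s_{\ha^+}=t_{r\al}s_{\ha}$, we have $R_{s_{\ha^+}}=Y^\al R_{s_{\ha}}$. Therefore $Y^\al|_D=\ee(Jrc^\vee/d)$.
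\end{proof}

\subsection{Dual model}

Let $\hbar$ be a rational number with denominator $N$ coprime to $r$. The {\it dual model} is the model of Section \ref{sec3} with
\begin{equation}\label{d7}
\hbox{modulus }r\tau\,,\qquad\hbox{step }l\,,\qquad\hbox{twist }-r\hbar\,,\qquad\hbox{couplings }-rg,\ r\eta_j,\ r\bar\eta_j\,.
\end{equation}
It is classical, and its twist has order $N$. By (\ref{n4}) and (\ref{n6}), its functions $A_\ga$ are $\pm A'^{\,\vee}_\ga$, and its constant $c$ equals $rc^\vee$. Denote its coordinates by $\xi'$ and the symbols of its Hamiltonians by
$$
Z_k(\xi',\mu)=\sum_{\ga\leq N\varpi_k}Z_{k,\ga}(\xi')\mu^\ga\,,\qquad k=1,\dots,n\,.
$$
Define the polynomials
\begin{equation}\label{d8}
P_k(E_1,\dots,E_n)=\sum_{\be\ {\rm dominant}}Z_{k,\be}(r\xi_0)\prod_{j=1}^nE_j^{\ip{\al_j}{\be}}\,.
\end{equation}
The isogenous model (\ref{d1}), for which $r$ is replaced by $1$, has the same dual model. Hence it has the same polynomials $P_k$.

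\begin{theor}\label{th3}
Identically in $\xi$,
\begin{equation}\label{d9}
\boxed{\sum_\ga Z_{k,\ga}(r\xi)\,Y^\ga(\xi)=P_k(H_1,\dots,H_n)}
\end{equation}
and this operator contains only the shifts $T^\ga$ with $\ga\in N\mZ^n$. The operator $P_k(H_1',\dots,H_n')$ also contains only such shifts.
\end{theor}
\begin{proof}
Denote the left-hand side by $F=\sum_wF_w(x,\xi)\,w$. We first show that it has no poles in $\xi$.

The point $r\xi$ lies on a wall of the dual model exactly when $d\ip{\al}{\xi}\in J\tau+r^{-1}\mZ$ for some root $\al$ and integer $J$. Since $\gcd(l,r)=1$, these are exactly the hyperplanes $D$ of Lemma \ref{lem2}, with $J=d\,\partial_\tau\om$. By Theorem \ref{th2}, $Z_k(r\xi,\mu)$ is a polynomial over $\cO_D$ in $\mu^{\pm1}$ and $(\mu^\al-\epsilon)/\zeta$, where $\zeta$ is an equation of $D$ and $\epsilon=\ee(rc^\vee J/d)$. By (\ref{h1}), the substitution $\mu^\ga\to Y^\ga$ is a homomorphism. By Lemma \ref{lem2}, the images of these generators have no pole along $D$. So $F$ has none.

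Away from these hyperplanes, $A^\vee_{r\ga}Y^\ga$ is holomorphic in $\xi$. Indeed, since $a^\vee_{\ha+r\delta}=a^\vee_{\ha}$, it is the product of the numerators of (\ref{r1}) along a reduced word for $t_{r\ga}$. The ratio $Z_{k,\ga}(r\xi)/A^\vee_{r\ga}(\xi)$ is also holomorphic there, by (\ref{d2}) and the vanishing conditions for $Z_k$. Thus each $F_w$ is entire in $\xi$ for generic $x$.

The function $F_w$ is $\mZ^n$-periodic in $\xi$. Under $\xi\to\xi+\tau m$ the multiplier (\ref{c2}) of $Z_{k,\ga}(r\xi)$ cancels the first factor in (\ref{d3}). Hence
$$
F_w(x,\xi+\tau m)=\ee(\ip{m}{w^{-1}x-x})\,F_w(x,\xi)\,.
$$
By (\ref{a2}), $F_w=0$ unless $w^{-1}x-x\in\Lambda^n$ for generic $x$, that is, unless $w=t_\ga$ with $\ga\in N\mZ^n$. In that case $F_w$ does not depend on $\xi$. So $F$ is a difference operator of the required form, and $F=F|_{\xi=\xi_0}\cdot1$.

The point $\xi_0$ lies on none of the hyperplanes $D$, so we may evaluate term by term. Suppose that $\ip{\al_i}{\ga}<0$ for some $i\geq1$. Then $t_{r\ga}$ has a reduced word ending with $s_i$. The spectral argument of the last factor is $-(t_{r\ga}\ha_i)(\xi_0)\equiv\eta^{(i)}$ modulo $\mZ$. Its numerator equals $a_i(\ha_i(x))(1-s_i)$ and annihilates $1$. Only dominant $\ga$ remain, and they give (\ref{d8}). The last assertion is the same result for the isogenous model.
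\end{proof}

For $\hbar=0$ the polynomials $P_k$ have degree one. The classical Lax matrices are the $Y^\ga(\xi)$ in the regular representation of $W$, and by (\ref{d9}) their joint eigenvalues $\mu^\ga$ satisfy $Z_k(r\xi,\mu)=P_k(H)$. So the twisted model and the isogenous van Diejen model have the same spectral equations. For $n=1$ and $\kappa=0$ identity (\ref{d9}) reduces to the formula for the trace of the Lax matrix in \cite[Section 2.2]{MZ}.

\section{Relation to Ruijsenaars-van Diejen model}\label{sec5}

\subsection{Floquet eigenvalues}

We expand in $p=e^{\pi\imath\tau}$, keeping fixed
\begin{equation}\label{f1}
g\,,\quad u_1\,,\quad u_2\,,\quad \tilde u_3=u_3-\tau/2\,,\quad \tilde u_4=u_4+\tau/2
\end{equation}
and the four barred analogues. This is the usual regime, in which (\ref{i1}) tends to the Koornwinder operator. We assume that these nine numbers and $1$ are linearly independent over $\mQ$. For rational $\hbar$ the couplings are then generic for all but countably many $\tau$, so Theorem \ref{th3} holds for the expansions. The vectors $\rho,\rho^\vee$ do not depend on $\tau$. The couplings of the isogenous and dual models have the same form (\ref{f1}), up to their order.

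Put $q^{1/2}=\ee(\hbar/2)$ and
$$
X_0=p\,\ee(-x_1)\,,\qquad X_i=\ee(\ip{\al_i}{x})\quad(i\geq1)\,,\qquad\hbox{so that}\quad p=X_0X_1\cdots X_n\,.
$$
For a monomial $X^\sigma$ put $\dot\sigma=\sum_{i\geq0}\sigma_i\al_i$. Then $\dot\sigma=0$ exactly for the powers of $p$. By the last paragraph of the Appendix, all coefficients $h_{\be,\ga}$ lie in $\mC[q^{\pm1/2}][[X_0,\dots,X_n]]$.

We look for joint eigenfunctions of the form
\begin{equation}\label{f2}
\Psi=\ee(\ip{\lambda}{x})\,\psi\,,\qquad \psi=1+\sum_{\dot\sigma\neq0}\psi_\sigma X^\sigma\,;
\end{equation}
compare \cite{LNS} for type A. The exponent $\lambda$ enters only through $y_j=q^{\lambda_j}$. We treat $q^{1/2}$ and $y_j$ as indeterminates and put $S_i=y^{-\al_i}$ for $i\geq1$.

\begin{predl}\label{pr2}
There are a unique series (\ref{f2}) and unique $E_k\in\mC(q^{1/2},y)[[p]]$ with $H_k\Psi=E_k\Psi$ for all $k$. The coefficients of $\psi$ and of $\widehat E_k=y^{-r\varpi_k}E_k$ expand in power series in $S_1,\dots,S_n$. Up to any fixed degree in $X$, they can be specialized to $\hbar=1/N$ for all large primes $N$.
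\end{predl}
\begin{proof}
Let $H_k^0(y)=\sum h_{\varpi_k,\ga}|_{X=0}\,y^\ga$ and $\Delta_{k,\sigma}=H_k^0(q^{\dot\sigma}y)-H_k^0(y)$. By Theorem \ref{th1} and (\ref{a9}), $y^{-r\varpi_k}\Delta_{k,\sigma}$ is a polynomial in $S$ whose constant term is a nonzero number times $q^{r\ip{\varpi_k}{\dot\sigma}}-1$.

Start with $\psi=1$ and $E_k=H_k^0$. Suppose that the equations hold below degree $M$ in $X$, and let $\varepsilon_{k,\sigma}$ be the coefficients of degree $M$ in $(H_k-E_k)\Psi$. Commutativity gives $\Delta_{j,\sigma}\varepsilon_{k,\sigma}=\Delta_{k,\sigma}\varepsilon_{j,\sigma}$. If $\dot\sigma\neq0$, choose $k$ with $\ip{\varpi_k}{\dot\sigma}\neq0$ and put $\psi_\sigma=-\varepsilon_{k,\sigma}/\Delta_{k,\sigma}$. This removes $X^\sigma$ from all $n$ equations. If $\dot\sigma=0$, add $\varepsilon_{k,\sigma}X^\sigma$ to $E_k$ for each $k$. These choices are forced.

By induction, up to a fixed degree the coefficients of $\psi$ and $\widehat E_k$ are polynomials in $q^{\pm1/2}$, $S$ and the inverses of finitely many $y^{-r\varpi_k}\Delta_{k,\sigma}$ with $\ip{\varpi_k}{\dot\sigma}\neq0$. This gives the remaining assertions.
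\end{proof}

\subsection{Isospectrality}

\begin{theor}\label{th4}
For every $n$ and every twist $\kappa=l/r$,
\begin{equation}\label{f3}
E_k(y,q^{1/2},p)=E_k'(y^r,q^{r/2},p^r)\,,\qquad k=1,\dots,n\,,
\end{equation}
where $E_k'$ are the eigenvalues of the van Diejen model (\ref{d1}).
\end{theor}
\begin{proof}
We write $E_k'$ for the right-hand side and put $\widehat E_k'=y^{-r\varpi_k}E_k'$. Both $\widehat E_k$ and $\widehat E_k'$ lie in $\mC(q^{1/2})[[p,S]]$.

{\it Step 1: the two series agree at $S=0$.} By (\ref{a9}), for $\al>0$ the function $-a_{\ha}(x)$ is a constant $C_{\ha}$ times a product of factors $(1-{\rm const}\,X^\sigma)^{\pm1}$ with $\dot\sigma\neq0$. So the coefficient (\ref{h3}) is such a product times
$$
C_k(p)=\frac{1}{A^\vee_{r\varpi_k}(\xi_0)}\prod_{\ha\in I(t_{r\varpi_k})}C_{\ha}\,,
$$
and $C_k(p)$ is an invertible power series. At $S=0$ the eigenvalue equation becomes
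$$
h_{\varpi_k,r\varpi_k}(x)\,\psi(x+r\hbar\varpi_k)=\widehat E_k\,\psi(x)\,.
$$
Take logarithms and keep only the powers of $p$. The two terms containing $\psi$ cancel, and we get $\widehat E_k|_{S=0}=C_k(p)$. Likewise $\widehat E_k'|_{S=0}=C_k'(p^r)$.

The constant $C_{\ha}$ depends only on the $\hW$-orbit of $\ha$, and $C'_{\ha}=C_{\ha}^r$. The set $I(t_{r\varpi_k})$ contains $r$ times as many roots from each orbit as $I(t_{\varpi_k})$. Together with (\ref{d2}), this gives $C_k(p)=C_k'(p^r)$.

{\it Step 2: a restriction at $\hbar=1/N$.} Fix $M$, and let $N$ be a large prime. By the last paragraph of the Appendix, the coefficients $Z_{k,\be}(r\xi_0)$ of $P_k$ are power series in $p$. By Theorem \ref{th3}, $P_k(H)=\sum_{\ga\in N\mZ^n}F_\ga(x)T^\ga$. Each of these shifts fixes all $X_i$, so it multiplies $\Psi$ by $y^\ga$. Apply $P_k(H)$ to $\Psi$, truncated after degree $(n+1)M$ in $X$, and divide by $\Psi$. Up to this degree we get
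$$
P_k(E)=\sum_{\ga\in N\mZ^n}F_\ga(x)\,y^\ga\,.
$$
Hence $P_k(E)$ modulo $p^{M+1}$ contains only the monomials $y^\ga$ with $\ga\in N\mZ^n$. The same argument applies to $P_k(E')$, with the same polynomial $P_k$.

{\it Step 3: comparison.} Suppose that (\ref{f3}) fails. Let $M$ be the least total degree in $p,S$ which occurs in any of the differences $\widehat E_j-\widehat E_j'$. Choose a term $K(q^{1/2})\,p^{\nu_0}S^\nu$ of this degree in some $\widehat E_k-\widehat E_k'$, where $K\neq0$. By Step 1, $\nu\neq0$. Take a prime $N>M$ so large that Step 2 applies and $K$ has a finite nonzero value at $\hbar=1/N$. By (\ref{d8}),
$$
y^{-rN\varpi_k}P_k(E)=Z_{k,N\varpi_k}(r\xi_0)\,\widehat E_k^{\,N}
+\sum_{\be<N\varpi_k}Z_{k,\be}(r\xi_0)\,y^{-r(N\varpi_k-\be)}\prod_j\widehat E_j^{\ip{\al_j}{\be}}\,,
$$
and similarly for $E'$. In the sum, the power of $y$ is a monomial of positive degree in $S$. So the two sums agree up to degree $M$ inclusive. The coefficient of $p^{\nu_0}y^{rN\varpi_k}S^\nu$ in $P_k(E)-P_k(E')$ is therefore
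$$
N\,C_k(0)^{N-1}\,K\;Z_{k,N\varpi_k}(r\xi_0)\big|_{p=0}\,.
$$
The last factor is nonzero by (\ref{h3}) for the dual model, (\ref{a9}) and our assumption on the numbers (\ref{f1}). On the other hand, $0\leq\nu_i<N$, $\nu\neq0$, and $\al_1,\dots,\al_n$ is a basis of $\mZ^n$. So the exponent of $y$ in this monomial is not in $N\mZ^n$. This contradicts Step 2.
\end{proof}

\subsection{Traces}

Theorem \ref{th4} has a consequence which involves no formal series. Let $\hbar$ be real, and choose $x^0$ with $0<{\rm Im}\,x_n^0<\dots<{\rm Im}\,x_1^0<\frac12{\rm Im}\,\tau$. For a polynomial $f=\sum f_\ga T^\ga$ in the Hamiltonians put
$$
\Tr f=\int_{x^0+[0,1]^n}f_0(x)\,dx\,.
$$
The cycle avoids all poles. If the Hamiltonians are restricted to the orbits $x+\hbar\mZ^n$, these integrals are the averaged diagonal matrix elements, that is, the moments of the density of states.

\begin{corol}\label{cor1}
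For every real $\hbar$ and every polynomial $Q$,
$$
\Tr Q(H_1,\dots,H_n)=\Tr' Q(H_1',\dots,H_n')
$$
as meromorphic functions of $\tau$ and the couplings.
\end{corol}
\begin{proof}
For small $p$ the functional $\Tr$ extracts the powers of $p$ from the expansion of $f_0$ in $X$. This rule extends to the algebra of formal series in $X_i$ and $T^{-\al_1},\dots,T^{-\al_n}$ over $\mC(q^{1/2})$, with the shifts inverted. A check on monomials shows that it vanishes on commutators. The element $U=1+\sum X^\sigma\psi_\sigma(T)$ is invertible in this algebra, and $H_kU=UE_k(T)$. So $\Tr Q(H)$ is the constant term of $Q(E)$ with respect to $y$.

The constant term is unchanged by $y\to y^r$. By Theorem \ref{th4} the two traces have the same expansion in $p$. Their coefficients are Laurent polynomials in $q^{1/2}$, so we may specialize to any real $\hbar$. The expansions converge for small $p$, and analytic continuation completes the proof.
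\end{proof}

\section{Appendix: elliptic functions}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

\paragraph{Theta function.} We use the normalization
\begin{equation}\label{a1}
\vth(y)=\vth(y|\tau)=\ee(-y/2)\,\theta(\ee(y))\,,\qquad\theta(Z)=\prod_{j\geq0}(1-p^{2j}Z)(1-p^{2j+2}/Z)\,.
\end{equation}
This function is odd, $\vth(y+1)=-\vth(y)$ and $\vth(y+\tau)=-p^{-1}\ee(-y)\vth(y)$. For a nonzero entire $\mZ^n$-periodic function $F$, the Fourier series shows that
\begin{equation}\label{a2}
F(x+\tau m)=\ee(\ip{m}{\chi})F(x)\ \hbox{ for all }m\in\mZ^n\quad\Longrightarrow\quad\chi\in\Lambda^n\,,
\end{equation}
and that $F$ is constant if $\chi\in\mZ^n$.

\paragraph{The function $v$.} Let $\om_0,\dots,\om_3$ be the half-periods $0,\frac12,\frac{1+\tau}2,\frac\tau2$. Put
\begin{equation}\label{a3}
v(z,y)=\sum_{j=0}^3\nu_j\,\ee(2z\,\partial_\tau\om_j)\,\phi(2z,y+\om_j)\,,\qquad
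\phi(z,y)=\frac{\partial\vth(0)\,\vth(z+y)}{\vth(z)\vth(y)}\,,
\end{equation}
where $\partial\vth$ is the derivative. We use two known identities, see \cite{KH} and \cite[Section 2.1 and Appendix]{MZ}:
\begin{equation}\label{a4}
v(z,y|\nu)=v(y,z|\breve\nu)\,,\qquad
v(z,y)v(z,-y)=\sum_{j=0}^3\big(\breve\nu_j^2\wp(z+\om_j)-\nu_j^2\wp(y+\om_j)\big)\,.
\end{equation}
Here $-\breve\nu$ is obtained from $\nu$ by the transformation (\ref{n2}). The function $\prod_j\vth(y-u_j)/\vth(2y)$ has simple poles at the half-periods and the multiplier $\ee(-2\eta_1)$ under $y\to y+\tau$. By (\ref{a2}) it equals $v(\eta_1,y)$ for a unique choice of $\nu_j$. This choice defines the function $v$ with the couplings $u_j$.

\paragraph{Properties of the kernels.} Each kernel $b=b_i$ in (\ref{n3}) is $1$-periodic in both arguments, and with $d=d_{\al_i}$
\begin{equation}\label{a5}
b(-z,-y)=-b(z,y)\,,\quad b(z,y+\tau)=\ee(-dz)\,b(z,y)\,,\quad b(z+\tau,y)=\ee(-dy)\,b(z,y)\,.
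\end{equation}
Its poles are simple and lie at $y=\om$ or $z=\om$ with $\om\in d^{-1}\Lambda$. For $J=d\,\partial_\tau\om$,
\begin{equation}\label{a6}
\mathop{\rm Res}_{y=\om}b={\rm const}\cdot\ee(-Jz)\,,\qquad\mathop{\rm Res}_{z=\om}b={\rm const}\cdot\ee(-Jy)\,.
\end{equation}
For $v$ these properties are read off from (\ref{a3}) and the first identity in (\ref{a4}). Finally,
\begin{equation}\label{a7}
b_i(z,y)b_i(-z,y)+a_i(y)a_i(-y)=a_i^\vee(z)a_i^\vee(-z)\,.
\end{equation}
Indeed, the left-hand side does not depend on $y$, by (\ref{a4}) or by $\phi(z,y)\phi(z,-y)=\wp(z)-\wp(y)$. It remains to put $y=u^{(i)}$.

\begin{lemma}\label{lemA}
We have $v(z,u_1)=\prod_j\vth(z-\eta_j)/\vth(2z)$.
\end{lemma}
\begin{proof}
Change the signs of $u_3$ and $u_4$. The residue of $\prod_j\vth(y-u_j)/\vth(2y)$ at $\om$ is multiplied by $\ee(-J(u_3+u_4))$, and $\eta_1$ is replaced by $\eta_2=\eta_1+u_3+u_4$. By (\ref{a6}) the function $v$ does not change, so
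$$
v(\eta_2,y)=\vth(y-u_1)\vth(y-u_2)\vth(y+u_3)\vth(y+u_4)/\vth(2y)\,.
$$
In particular $v(\eta_2,u_1)=0$, and in the same way $v(\eta_j,u_1)=0$ for all $j$. Comparing poles and multipliers, we obtain the required formula up to a constant factor $C$.

Now exchange $(u_1,u_2)$ with $(u_3,u_4)$. This preserves $v$ and changes the signs of $\eta_2$ and $\eta_4$. The residue of $v(z,y)$ at $z=0$ does not depend on $y$, so with the same constant
$$
v(z,u_3)=C\,\vth(z-\eta_1)\vth(z+\eta_2)\vth(z-\eta_3)\vth(z+\eta_4)/\vth(2z)\,.
$$
The first displayed formula gives $v(\eta_2,u_3)=\vth(u_3-u_1)\vth(u_3-u_2)\vth(u_3+u_4)$, and the second gives $C$ times this value. Hence $C=1$.
\end{proof}

\paragraph{Multiplication formulae.} For $\kappa=l/r$ in lowest terms, (\ref{a1}) gives
\begin{equation}\label{a8}
\prod_{j=0}^{r-1}\vth(z+j\kappa)=\ee\Big(\frac{l(1-r)}4\Big)\vth(rz|r\tau)\,,\qquad
\prod_{j=0}^{2r-1}\vth(2z+j\kappa)=\vth(2rz|r\tau)\,\vth(2rz+l|r\tau)\,.
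\end{equation}
Apply them to (\ref{n4}). For a long root the phase cancels between numerator and denominator. For a short root it occurs eight times in the numerator, and its fourth power is $1$. This proves (\ref{d2}).

\paragraph{Expansions in the nome.} Put $Z=\ee(y)$. In the regime (\ref{f1}), for $0<i<n$ and for $i=n$,
\begin{equation}\label{a9}
\begin{gathered}
-a_i(y)=\ee(g/2)\,\frac{\theta(Z\ee(-g))}{\theta(Z)}\,,\\
-a_n(y)=\frac1p\,\ee\Big(\frac{u_1+u_2-\tilde u_3+\tilde u_4}2\Big)
\frac{\theta(Z\ee(-u_1))\,\theta(Z\ee(-u_2))\,\theta(pZ\ee(-\tilde u_3))\,\theta(pZ\ee(-\tilde u_4))}{\theta(Z^2)}\,.
\end{gathered}
\end{equation}
There are similar formulae for $a_0$ and for all $a_i^\vee$. The factors in front of the ratios are the constants $C_{\ha}$ of Section \ref{sec5}.

Taking residues at $Z=\pm1,\pm p^{-1}$, we see that the $p\nu_j$ are holomorphic at $p=0$. Let $z$ be fixed, with $dz\notin\mZ$. Each function $\phi(2z,y+\om_j)$ is a constant holomorphic at $p=0$ times $\theta(Z_j\ee(2z))/\theta(Z_j)$, where $Z_j$ is one of $\pm Z,\pm pZ$. Therefore $p^{d-1}b_i(z,y)$ is a convergent power series in $Z$ and $p^{2/d}/Z$. For fixed $y$ with $dy\notin\mZ$ it is holomorphic at $p=0$.

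If $y=\ha(x)$ with $\al>0$, then $Z$ and $p^{2/d}/Z$ are non-constant monomials in $X$ times powers of $q^{\pm1/2}$. The case $\al<0$ reduces to this one by (\ref{a5}). Finally, for $\al>0$ the function $p^{d-1}a^\vee_{\ha}(\xi_0)$ is holomorphic and nonzero at $p=0$, by our assumption on the numbers (\ref{f1}). The powers of $p$ cancel in (\ref{r1}). This gives the expansions of $h_{\be,\ga}$ and, for the dual model, those of $Z_{k,\be}(r\xi_0)$.

\end{document}
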